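\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\pf}{\underline{Proof}. }
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defn}{Definition}
\begin{document}
\title{One-relator groups with unique roots\\ and Baumslag's embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Groups in which every element has exactly one $n$-th root, for every $n\geq 1$, were studied by G.~Baumslag \cite{Ba60} under the name of $\mathcal D$-groups. In the theory of exponential groups \cite{MR} they are called {\em $\Q$-groups}. They form a variety of algebras, so every group $G$ has a universal homomorphism to a $\Q$-group $G^\Q$, its {\em tensor completion}. The purpose of this article is to study when this homomorphism is injective for a one-relator group.

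\begin{defn}
A group is an {\em R-group}, or has {\em unique roots}, if $x^n=y^n$ with $n\geq1$ implies $x=y$. A group $G$ is {\em $\Q$-faithful} if $G\to G^\Q$ is injective, or equivalently if $G$ embeds in some $\Q$-group.
\end{defn}

A $\Q$-faithful group has unique roots. Baumslag asked whether the converse holds for one-relator groups (\cite{Musings}, Problem~2). Gildenhuys, Kharlampovich and Myasnikov \cite{GKM} took up the problem of describing the $\Q$-faithful one-relator groups, and asked for the ``obstacles'' to this property.

Two sufficient conditions are known. Torsion-free CSA-groups (groups whose maximal abelian subgroups are malnormal) are $\Q$-faithful (\cite{MR}, Theorem~9). So are groups that are residually $p$ for almost all primes $p$ (\cite{GKM}, Proposition~9). A torsion-free one-relator group is CSA exactly when it contains neither $F_2\times\Z$ nor a group
$$B_{1,n}=\pres{a,t}{tat^{-1}=a^n}$$
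with $n\neq 0,1$ (\cite{GKM}, Theorem~7). Two neighbouring questions have recently been answered. Jaikin-Zapirain \cite{JZ} solved Problem~1 of \cite{Musings}, and a proof of Gersten's conjecture on hyperbolic one-relator groups has been announced in \cite{OAI}. We use neither result. As far as we know, Problem~2 has remained open.

We show in section~\ref{Counter} that the answer to Baumslag's question is negative. {\em The group
\begin{equation}\label{example}
\pres{t,z}{tz^2t^{-1}=z^2t^{-2}z^2}
\end{equation}
has unique roots and cannot be embedded in a $\Q$-group} (Theorem~\ref{Family}). Indeed, $a=z^2t^{-2}$ satisfies $tat^{-1}=a^2$. In a $\Q$-group this gives $(a^{1/3}t)^2=at^2=z^2$, hence $z=a^{1/3}t$ and $zaz^{-1}=a^2$. The last equation is false in (\ref{example}).

A second mechanism gives non-cyclic one-relator R-groups all of whose images in $\Q$-groups are cyclic (Proposition~\ref{Inversion}). Thus the literal analogue of the Freiheitssatz for $\Q$-groups (\cite{Musings}, Problem~4) fails even under the hypothesis of unique roots. Baumslag's condition cannot be repaired by adding finitely many obstacles, or finitely many first-order axioms (Theorem~\ref{NoList}).

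The rest of the paper gives a necessary and sufficient condition. In section~\ref{Free} we prove a combination theorem. If the vertex groups of a graph of groups are $\Q$-faithful and the edge groups are locally cyclic, then its fundamental group can fail to be $\Q$-faithful in just two ways. Completing the vertex and edge groups may kill an element, or it may make a nontrivial element of an edge group conjugate to its inverse (Theorem~\ref{Combination}). Our two mechanisms realize these two failures.

Our main structural result, in section~\ref{Forest}, brings every one-relator R-group within reach of this theorem. We prove that its maximal Baumslag--Solitar subgroups intersect in the pattern of a forest. The stabilizers of the trees of this forest again intersect in the pattern of a forest, and so on (Theorem~\ref{Tree}). The process produces a canonical malnormal family of subgroups, built by iterated splittings over abelian subgroups, which contains all the Baumslag--Solitar subgroups. In section~\ref{Faithful} we conclude that {\em a one-relator group is $\Q$-faithful if and only if it has unique roots and neither of the two failures occurs in these canonical splittings} (Theorem~\ref{Main}). This is a structural criterion; we do not claim an algorithm. We also show that the Baumslag--Gersten groups are $\Q$-faithful.

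The method of adjoining roots by amalgamation, used in section~\ref{Free}, comes from \cite{Ba60} and \cite{MR}. Section~\ref{Forest} uses series with well-ordered support over a right-ordered group, as in Dubrovin's work \cite{Dub}. The vanishing of second homology there is a counterpart of the vanishing of the second $L^2$-Betti number of a one-relator group, proved by Dicks and Linnell \cite{DL}.

\section{Free constructions and $\Q$-faithfulness}\label{Free}

A subgroup $H$ is {\em isolated} if $x^m\in H$ with $m\neq0$ implies $x\in H$. In an R-group, if $x^m$ commutes with $y$ then so does $x$, since $x$ and $yxy^{-1}$ have the same $m$-th power. Hence centralizers are isolated, and no nontrivial element is conjugate to its inverse. Each $x\neq1$ lies in a unique maximal locally cyclic subgroup, which consists of the elements having a nonzero power in $\gp x$. We call these subgroups {\em lines}.

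A family $\{H_i\}$ of subgroups is {\em malnormal} if $H_i\cap hH_jh^{-1}=1$ unless $i=j$ and $h\in H_i$. If $A$ is torsion-free abelian, then $A^\Q=A\otimes\Q$, and any embedding of $A$ in a $\Q$-group extends to an embedding of $A^\Q$. An ultraproduct of $\Q$-groups is a $\Q$-group, so the union of an ascending chain of $\Q$-faithful groups is $\Q$-faithful. All actions on trees are without inversions; we use Bass--Serre theory \cite{Serre} freely.

\begin{defn}
A {\em root pair} in a group $\Gamma$ is a pair $(A,D)$ of subgroups such that $A$ is abelian, $D\leq A$ is trivial or isomorphic to $\Q$, and $A\cap hAh^{-1}\leq D$ for all $h\in\Gamma-A$. An element is {\em divisible} if it has an $n$-th root for every $n\geq1$. An R-group is {\em admissible} if each non-divisible element lies in $A-D$ for some root pair $(A,D)$.
\end{defn}

Note that $A$ is the centralizer of every element of $A-D$.

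\begin{lemma}\label{TreeLemma}
Let $\Gamma$ act on a tree. Suppose that
\begin{itemize}
\item[(a)] if $x^n=y^n$ is elliptic and $n\geq1$, then $x=y$;
\item[(b)] no nontrivial elliptic element is conjugate to its inverse;
\item[(c)] the pointwise stabilizer $K$ of the axis of any hyperbolic element is trivial or isomorphic to $\Q$.
\end{itemize}
Then $\Gamma$ is an R-group, and every hyperbolic element lies in $A-D$ for a root pair $(A,D)$. If $K=1$, then $A$ is cyclic and $D=1$.
\end{lemma}

\pf Let $g$ be hyperbolic, and let $S$ be the setwise stabilizer of its axis. If $h\in S$ reversed the axis, then $h^2\in K$, so $h^2=k^2$ for some $k\in K$, and $h=k$ by (a). This is absurd. Hence $S=K\rtimes\gp{g_0}$. If $K\neq1$, then $g_0$ acts on $K$ as multiplication by a rational number $r$, and $r\neq-1$ by (b). Observe that if $S\cap hSh^{-1}$ contains a hyperbolic element, then $h\in S$.

If $K=1$ or $r=1$, take $(A,D)=(S,K)$. Otherwise $S$ is the group of affine maps $q\mapsto r^jq+c$ of $\Q$, and each hyperbolic element of $S$ has exactly one fixed point in $\Q$. The stabilizer $A$ in $S$ of the fixed point of $g$ is infinite cyclic. It is malnormal in $S$, hence in $\Gamma$, and we take $D=1$.

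In both cases the roots of $g$ lie in the torsion-free abelian group $A$. Together with (a), this shows that $\Gamma$ is an R-group.

\begin{coro}\label{Bounded}
Let $\Gamma$ act on a tree. Suppose that the vertex stabilizers are R-groups and that $\Fix(u)$ is bounded for every $u\neq1$. Then the hypotheses of Lemma~\ref{TreeLemma} hold with $K=1$, and the centralizer of a nontrivial elliptic element fixes a vertex.
\end{coro}

\pf The group is torsion free, and (c) is clear. Let $u\neq1$ be elliptic. The stabilizer of $\Fix(u)$ fixes its centre, hence a vertex. It contains all the elements that commute with $u$ or invert $u$, and in particular all the roots of $u$. This gives (a) and (b).

\begin{lemma}\label{Completion}
An admissible group $\Gamma$ is $\Q$-faithful. Moreover:
\begin{enumerate}
\item Elements of $\Gamma$ that are conjugate in $\Gamma^\Q$ are conjugate in $\Gamma$.
\item Let the $A_i$ represent the conjugacy classes of centralizers of non-divisible elements. If every $A_i$ is malnormal in $\Gamma$, then $\{A_i^\Q\}$ is a malnormal family in $\Gamma^\Q$.
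\end{enumerate}
\end{lemma}

\pf Choose $D_i$ so that $(A_i,D_i)$ is a root pair, with $D_i=1$ in the situation of part~2. Let $\Gamma_1$ be the fundamental group of the star of groups with centre $\Gamma$, leaves $A_i^\Q$ and edge groups $A_i$. Its tree has {\em central} vertices and {\em outer} vertices. The stabilizer of an edge $e$ is a conjugate of some $A_i$; let $D_e$ be the corresponding conjugate of $D_i$. We claim:
\begin{itemize}
\item[$(*)$] an element that fixes distinct edges $e,e'$ at a central vertex lies in $D_e$.
\end{itemize}
If $e,e'$ are in the same orbit, this is the definition of a root pair. If not, an element outside $D_e$ has the stabilizer of $e$ as its centralizer in the vertex group. That stabilizer then contains the stabilizer of $e'$. Both are maximal abelian, so they coincide, contrary to the choice of the $A_i$.

We verify the hypotheses of Lemma~\ref{TreeLemma}. Suppose that $u=x^n=y^n$ is elliptic. Choose $v\in\Fix(x)$ and $w\in\Fix(y)$ as close as possible. If $v=w$, then $x=y$. Otherwise the first edge $e$ of $[v,w]$ is fixed by $u$ but not by $x$. Since the $A_i$ are isolated in $\Gamma$, the vertex $v$ is outer. Since $D_e$ is divisible, $u\notin D_e$. Similarly $w$ is outer. So $[v,w]$ continues beyond the central endpoint of $e$, contradicting $(*)$. This proves (a).

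Next suppose that $x$ and $h^{-1}xh$ lie in $\Gamma$, and write $h=g_0c_1g_1\cdots c_rg_r$ in reduced form, with $g_j\in\Gamma$ and $c_j\in A_{i_j}^\Q$. Then $g_0^{-1}xg_0$ lies in $A_{i_1}$, so it commutes with $c_1$. Continuing, we may delete all the $c_j$. Thus elements of $\Gamma$ that are conjugate in $\Gamma_1$ are conjugate in $\Gamma$. Every elliptic element has a nonzero power conjugate into $\Gamma$, so (b) follows.

By $(*)$, the pointwise stabilizer of an axis is the intersection of the groups $D_e$ along it. This intersection is divisible by (a), which proves (c).

All elliptic elements are divisible in $\Gamma_1$. So $\Gamma_1$ is admissible, and we can iterate to obtain $\Gamma\leq\Gamma_1\leq\Gamma_2\leq\cdots$. The union is a $\Q$-group. Every homomorphism from $\Gamma$ to a $\Q$-group extends uniquely to it, so it is $\Gamma^\Q$. Part~1 follows by induction.

In the situation of part~2, $(*)$ shows that a nontrivial element fixes at most one outer vertex. Hence $\{A_i^\Q\}$ is malnormal in $\Gamma_1$, and the root pairs of $\Gamma_1$ can again be taken with $D=1$. Suppose that the family is malnormal in $\Gamma_m$. An abelian subgroup of $\Gamma_m$ that meets a conjugate of $A_i^\Q$ nontrivially lies in that conjugate, so it consists of divisible elements. Therefore a nontrivial element of $A_i^\Q$ fixes just one vertex of the tree of $\Gamma_{m+1}$, and the family is malnormal in $\Gamma_{m+1}$. This completes the proof.

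\medskip
\underline{Example}. For $|n|\geq2$, let $W_n$ be the group of affine maps $q\mapsto n^jq+c$ of $\Q$, with $j\in\Z$ and $c\in\Q$. We write this map as $a^ct^j$. Then $B_{1,n}=\gp{a,t}$ consists of the maps with $c\in\Z[1/n]$. Translations are divisible. Every other element lies in a point stabilizer, and the point stabilizers are infinite cyclic, malnormal and conjugate to each other. Hence $W_n$ is admissible and $B_{1,n}$ is $\Q$-faithful. The first step of the construction above shows that
\begin{equation}\label{Wn}
W_n*_{\gp y}\gp y^\Q\leq W_n^\Q
\end{equation}
for any point stabilizer $\gp y$.

\begin{theorem}\label{Malnormal}
Let $G$ be an R-group with a malnormal family $\{H_i\}$ of $\Q$-faithful subgroups. Suppose that every line which meets all conjugates of the $H_i$ trivially is malnormal. Then $G$ is $\Q$-faithful.
\end{theorem}

\pf Let $\Gamma$ be the fundamental group of the star of groups with centre $G$, leaves $H_i^\Q$ and edge groups $H_i$. A nontrivial element fixes at most one edge at each central vertex, so Corollary~\ref{Bounded} applies.

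Malnormal subgroups of $G$ are isolated. Hence a non-divisible elliptic element is conjugate into a line $L$ of $G$ that meets all conjugates of the $H_i$ trivially. Each nontrivial element of $L$ fixes just one vertex, so $L$ is malnormal in $\Gamma$. Thus $\Gamma$ is admissible, and Lemma~\ref{Completion} applies.

\medskip
Now let $H$ be the fundamental group of a graph of groups $\G$ with $\Q$-faithful vertex groups and abelian edge groups. Replace every vertex group and every edge group by its tensor completion, and let $\widehat H$ be the fundamental group of the resulting graph of groups. There is a natural map $H\to\widehat H$, and every homomorphism from $H$ to a $\Q$-group factors through it.

\begin{defn}
We call $\G$ {\em thin} if, in the tree of $\widehat H$, the pointwise stabilizer of each axis has rank at most one. This is automatic when the edge groups are locally cyclic.
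\end{defn}

\begin{theorem}\label{Combination}
Let $\G$ be thin. Then $H$ is $\Q$-faithful if and only if
\begin{itemize}
\item[(i)] the map $H\to\widehat H$ is injective, and
\item[(ii)] no nontrivial element of an edge group of $\G$ is conjugate to its inverse in $\widehat H$.
\end{itemize}
Condition (i) holds whenever the edge groups are isolated in the adjacent vertex groups.
\end{theorem}

\pf Both conditions are necessary, because $H\to H^\Q$ factors through $\widehat H$. For sufficiency we show that (ii) makes $\widehat H$ admissible.

The edge groups of $\widehat H$ are divisible subgroups of $\Q$-groups, hence are isolated in the vertex groups. It follows that $\Fix(x)=\Fix(x^n)$ for elliptic $x$ and $n\geq1$. This gives (a). Suppose that $h$ inverts an elliptic element $x\neq1$. If $\Fix(x)$ is a single vertex, then $h$ lies in the same vertex group as $x$, which is impossible. So $x$ fixes an edge, and a nonzero power of $x$ is conjugate into an edge group of $\G$, contrary to (ii). This gives (b). The pointwise stabilizer of an axis is an intersection of divisible groups, so it is divisible by (a), and thinness gives (c). All elliptic elements are divisible. Lemmas~\ref{TreeLemma} and~\ref{Completion} now show that $\widehat H$ is $\Q$-faithful.

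Finally, if an edge group $H_e$ is isolated in $H_v$, then $H_v\cap H_e^\Q=H_e$ in $H_v^\Q$. So reduced words of $\G$ remain reduced in $\widehat H$.

\section{One-relator R-groups that are not $\Q$-faithful}\label{Counter}

Fix $n\geq2$ and write $B=B_{1,n}\leq W_n$. For $k\geq1$ put
$$m_k=1+n+\cdots+n^{k-1},\qquad u_k=at^k\in B,\qquad y_k=a^{1/m_k}t\in W_n.$$
Then $y_k^j=a^{m_j/m_k}t^j$ for $j\geq1$; in particular $y_k^k=u_k$. The integer $m_k$ is prime to $n$, and it divides $m_j$ exactly when $k$ divides $j$. Hence
\begin{equation}\label{Intersect}
B\cap\gp{y_k}=\gp{u_k}.
\end{equation}
Since $\gp{y_k}$ is a point stabilizer in $W_n$, the subgroup $\gp{u_k}$ is malnormal in $B$.

If elements $a,t$ of a $\Q$-group satisfy $tat^{-1}=a^n$, then $ta^ct^{-1}=a^{nc}$ for all rational $c$. Thus every homomorphism from $B$ to a $\Q$-group extends to $W_n$.

\begin{theorem}\label{Family}
For $n\geq2$ and $k,l\geq1$, the one-relator group
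$$G(n,k,l)=\pres{t,z}{t(z^lt^{-k})t^{-1}=(z^lt^{-k})^n}$$
has unique roots, and the centralizers of its nontrivial elements are locally cyclic. It is $\Q$-faithful if and only if $\gcd(k,l)=1$.
\end{theorem}

\pf Introducing $a=z^lt^{-k}$ exhibits the group as the amalgamated product $B*_{u_k=z^l}\gp z$. Since $\gp{u_k}$ is malnormal in $B$, the fixed set of a nontrivial element in the Bass--Serre tree has diameter at most two. The first assertion follows from Corollary~\ref{Bounded} and Lemma~\ref{TreeLemma}.

Let $d=\gcd(k,l)>1$. Under a homomorphism to a $\Q$-group, $z^{l/d}$ and $y_k^{k/d}$ both become $d$-th roots of the image of $u_k$. So they become equal, and the relation
$$z^{l/d}az^{-l/d}=a^{n^{k/d}}$$
holds in the image. It does not hold in $G(n,k,l)$, where the left side is a reduced word of length three and the right side lies in $B$.

Let $d=1$. Map the group to $W_n*_{\gp{y_k}}\gp{y_k}^\Q$ by including $B$ in $W_n$ and sending $z$ to $y_k^{k/l}$. The image of $z^j$ lies in $\gp{y_k}$ only if $l$ divides $j$. By this and (\ref{Intersect}), reduced words remain reduced. The map is therefore injective, and (\ref{Wn}) finishes the proof.

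\medskip
\underline{Remark}. The group (\ref{example}) is $G(2,2,2)$. Putting $x=zt^{-1}$ and $y=txt^{-1}$ shows that it is the ascending HNN-extension of the free group on $x,y$ given by $x\mapsto y$, $y\mapsto y^{-1}(xy)^2$. Like $B_{1,n}$ for $n\geq2$, it is commutative transitive without being CSA, so the first assertion of \cite{GKM}, Theorem~9, needs correction. We make no use of that assertion.

\begin{prop}\label{Inversion}
For $n\geq3$, the one-relator group
$$S_n=\pres{s,t}{t(tsts^{-1})t^{-1}=(tsts^{-1})^n}$$
has unique roots and contains $B_{1,n}$, but every homomorphism from it to a $\Q$-group kills $t$.
\end{prop}

\pf With $a=(tsts^{-1})^{-1}$, the group is the HNN-extension of $B$ with relation $sts^{-1}=(at)^{-1}$. The associated subgroups are the stabilizers in $B$ of the points $0$ and $c=1/(1-n)$. These points lie in different $B$-orbits, because $c\notin\Z[1/n]$. So the two subgroups form a malnormal family in $B$, and Corollary~\ref{Bounded} shows that $S_n$ is an R-group.

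In $W_n$ we have $a^cta^{-c}=at$. Hence the image of $t$ in any $\Q$-group is conjugate to its inverse, and is therefore trivial.

\medskip
In the notation of Theorem~\ref{Combination}, the non-faithful groups $G(n,k,l)$ violate (i), whereas $S_n$ satisfies (i) and violates (ii).

\begin{theorem}\label{NoList}
For every prime $p$, the one-relator R-group $G_p=G(p+1,p,p)$ is residually $p$ and is not $\Q$-faithful. Moreover:
\begin{enumerate}
\item A group that is not $\Q$-faithful embeds in only finitely many $G_p$.
\item A first-order sentence true in all $\Q$-faithful groups is true in all but finitely many $G_p$.
\end{enumerate}
In particular, no finite list of non-faithful subgroups, and no finite list of axioms valid in $\Q$-faithful groups, singles out the $\Q$-faithful groups among the one-relator groups with unique roots.
\end{theorem}

\pf By Theorem~\ref{Family}, $G_p$ is a non-faithful R-group. To prove that it is residually $p$ we follow a standard argument for cyclic amalgams (cf.\ \cite{Hig}). A group with a residually $p$ normal subgroup of $p$-power index is residually $p$. So it is enough to treat the kernel $M$ of the map $G_p\to\Z/p$ that kills $B$ and sends $z$ to $1$. This kernel is the amalgamated product of $p$ copies of $B$ along $C=\gp{u_p}$.

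Since $n=p+1$, the group $B$ has quotients $B_j=(\Z/p^j)\rtimes(\Z/p^j)$, and each nontrivial element of $B$ survives in $B_j$ for all large $j$. Let $C_j$ be the image of $C$. If $b\in B-C$, then $[b,u_p]\neq1$, so the image of $b$ lies outside $C_j$ for large $j$. Thus each nontrivial element of $M$ survives in some amalgamated product $M_j$ of $p$ copies of $B_j$ along $C_j$. The map $M_j\to B_j$ that is the identity on each copy has free kernel. Hence $M_j$ is residually $p$, and so is $M$.

Now we use the ultraproduct argument of \cite{GKM}, Proposition~9. The group $G_p$ embeds in its pro-$p$-completion, where $m$-th roots exist and are unique for $m$ prime to $p$. A non-principal ultraproduct of these completions, over any infinite set of primes, is a $\Q$-group. So the corresponding ultraproduct of the $G_p$ is $\Q$-faithful. A group that embeds in all its factors embeds in it, and a sentence false in all its factors is false in it. This proves both statements.

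\section{Baumslag--Solitar subgroups of one-relator groups}\label{Forest}

In this section $G$ is a one-relator group with unique roots. In particular $G$ is torsion free, and the following facts apply.
\begin{itemize}
\item The presentation complex of $G$ is aspherical \cite{Lyn}; so $G$ has cohomological dimension at most two.
\item $G$ is locally indicable \cite{Bro,How}, hence right-orderable \cite{BH}.
\item Every solvable subgroup of $G$ is locally cyclic or isomorphic to some $B_{1,n}$ (\cite{Gil}; see \cite{GKM}, Lemma~5).
\end{itemize}
We call a solvable subgroup that is not locally cyclic a {\em BS-subgroup}. Since no nontrivial element is conjugate to its inverse, a BS-subgroup is isomorphic to $\Z^2$ or to $B_{1,n}$ with $|n|\geq2$. A {\em plane} is a maximal BS-subgroup, and a {\em torus} is an abelian plane. We write $N(L)$ for the normalizer of a line $L$.

\begin{lemma}\label{Planes}
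Every BS-subgroup lies in a unique plane, and planes are self-normalizing. For a line $L$ with $N(L)\neq L$, one of the following is true.
\begin{enumerate}
\item $L$ is not cyclic, and $N(L)$ is a non-abelian plane.
\item $L$ is cyclic and central in $N(L)$, and $N(L)$ is the union of the tori $P$ containing $L$. The subgroups $P/L$ are infinite cyclic and malnormal in $N(L)/L$, and distinct ones meet trivially.
\end{enumerate}
\end{lemma}

\pf Let $S\cong\Z^2$. If $g$ centralizes $S$, then $\gp{S,g}\cong\Z^2$, so $g$ has a nonzero power in $S$. Any two such elements therefore commute, and the centralizer of $S$ is abelian. It contains every solvable overgroup of $S$, since the non-abelian BS-subgroups do not contain $\Z^2$.

Let $S$ be a non-abelian BS-subgroup, and let $L$ be the line containing $[S,S]$. Then $L$ is not cyclic. An abelian overgroup of $L$ is not finitely generated, hence is locally cyclic. So $L$ is its own centralizer, $N(L)/L$ embeds in $\Q^*$, and $N(L)$ is solvable. (This is also observed in \cite{KM}.) Every solvable overgroup of $S$ has its commutator subgroup in $L$, and therefore lies in $N(L)$.

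This proves the first statement. If $g$ normalizes a plane $P$, then $\gp{P,g}$ is solvable, so $g\in P$.

Now let $L$ be any line and $g\in N(L)-L$. Then $\gp{L,g}$ is a BS-subgroup and lies in a plane $P$. In a non-abelian plane, every line other than the normal one is malnormal. So either $P$ is non-abelian, $L$ is its non-cyclic normal line and $P=N(L)$, or $P$ is a torus and $L$ is cyclic. The assertions about $P/L$ hold because $L$ is isolated, tori are self-normalizing, and distinct tori containing $L$ meet exactly in $L$.

\medskip
Fix a right-invariant total order on $G$. For $H\leq G$, let $\Q((H))$ be the space of formal sums $\sum_{h\in H}c_hh$, $c_h\in\Q$, with well-ordered support. It is a right $\Q H$-module. Put $V=\Q((G))$. Let $V_H\leq V$ be the $\Q G$-submodule of series whose support lies in finitely many cosets $Hg$. Then $V_1=\Q G$ and $V_H\cong\Q((H))\otimes_{\Q H}\Q G$. By Shapiro's lemma,
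\begin{equation}\label{Shapiro}
H_*(G;V_H)=H_*(H;\Q((H))).
\end{equation}
A finite sum $\sum V_{A_i}$ consists of the series whose support is covered by finitely many cosets of the $A_i$. A nonempty intersection of cosets of $A$ and $A'$ is a coset of $A\cap A'$. Hence
\begin{equation}\label{Distrib}
\Big(\sum_iV_{A_i}\Big)\cap\Big(\sum_jV_{A'_j}\Big)=\sum_{i,j}V_{A_i\cap A'_j}.
\end{equation}

\begin{lemma}\label{Series}
\begin{enumerate}
\item $H_2(G;U)=0$ for every submodule $U\leq V$.
\item If $1\neq g\in H$, then $g-1$ acts bijectively on $\Q((H))$.
\end{enumerate}
\end{lemma}

\pf Let $0\neq v\in V$ and $0\neq f\in\Q G$. Let $h_0$ be the least element of the support of $v$, and choose $x_0$ in the support of $f$ with $h_0x_0$ least. For $h,x$ in the two supports we have $hx\geq h_0x\geq h_0x_0$, with equality throughout only for $(h,x)=(h_0,x_0)$. Therefore $vf\neq0$.

If the relator is trivial, part~1 is clear. Otherwise, by asphericity, $H_2(G;U)$ consists of the $v\in U$ annihilated by all the Fox derivatives of the relator, and these derivatives are not all zero in $\Q G$. This proves part~1 and the injectivity in part~2.

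For surjectivity, put $\tau(h)=\max(hg,hg^{-1})$. This map is strictly increasing, and $\tau(h)>h$. Split $v=v_++v_-$ according as $hg>h$ or $hg<h$, and set
$$u=-\sum_{i\geq0}v_+g^i+\sum_{i\geq1}v_-g^{-i}.$$
Its terms are the $\tau^i(h)$ with $h$ in the support of $v$. Any sequence of distinct pairs $(i,h)$ has a subsequence that is non-decreasing in both coordinates, and along it $\tau^i(h)$ increases strictly. So each element occurs only finitely often, and the support of $u$ is well ordered. Finally $u(g-1)=v$.

\medskip
By Lemma~\ref{Series} and (\ref{Shapiro}),
\begin{equation}\label{Hzero}
H_0(G;V_H)=0\quad\mbox{for }H\neq1,\qquad H_0(G;V_1)=\Q.
\end{equation}

\begin{defn}
A subgroup $H\leq G$ is {\em acyclic} if $H_1(G;V_H)=0$. It is {\em strongly acyclic} if $H_1(H;M)=0$ for every right $\Q H$-module $M$ on which $g-1$ acts bijectively for all $g\in H-\{1\}$.
\end{defn}

Strongly acyclic subgroups are acyclic, by Lemma~\ref{Series} and (\ref{Shapiro}).

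\begin{lemma}\label{Acyclic}
\begin{enumerate}
\item A subgroup with a nontrivial locally cyclic normal subgroup is strongly acyclic.
\item A subgroup that acts on a tree with strongly acyclic vertex stabilizers and nontrivial edge stabilizers is strongly acyclic.
\item A subgroup that is a free product of two nontrivial groups is not acyclic.
\item Let $U,U'\leq V$ be submodules with $H_1(G;U)=H_1(G;U')=0$. Then $H_1(G;U\cap U')=0$. If also $H_0(G;U\cap U')=0$, then $H_1(G;U+U')=0$.
\end{enumerate}
In particular, the intersection of two acyclic subgroups is acyclic.
\end{lemma}

\pf Let $M$ be a module as in the definition. Every nontrivial subgroup has zero $H_0$ with coefficients in $M$. Cyclic subgroups have zero $H_1$, and so do locally cyclic ones, by passing to direct limits. Part~1 now follows from the Lyndon--Hochschild--Serre spectral sequence, and part~2 from the Mayer--Vietoris sequence. For a nontrivial free product $H$ and $M=\Q((H))$, the latter sequence maps $H_1(H;M)$ onto $H_0(1;M)=M\neq0$. This gives part~3.

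For part~4, use the long exact sequence of
\begin{equation}\label{Short}
0\to U\cap U'\to U\oplus U'\to U+U'\to0
\end{equation}
and the equality $H_2(G;U+U')=0$ from Lemma~\ref{Series}. The last statement follows from (\ref{Distrib}).

\begin{defn}
A conjugation-invariant set $\F$ of subgroups of $G$ is a {\em layer} if
\begin{itemize}
\item[(L1)] each member is strongly acyclic and self-normalizing, and contains a BS-subgroup;
\item[(L2)] each BS-subgroup of $G$ lies in exactly one member;
\item[(L3)] each acyclic subgroup of a member is locally cyclic or contains a BS-subgroup.
\end{itemize}
The {\em incidence graph} $X(\F)$ is the following bipartite graph. Its vertices are the members of $\F$ and the lines that meet some member nontrivially. A line $L$ is joined to a member $P$ when $L\cap P\neq1$.
\end{defn}

By Lemmas~\ref{Planes} and~\ref{Acyclic}, the set $\F_0$ of planes is a layer. The group $G$ acts on $X(\F)$ by conjugation. The stabilizer of the vertex $P$ is $P$, and that of $L$ is $N(L)$.

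\begin{theorem}\label{Tree}
Let $\F$ be a layer. Then distinct members of $\F$ have locally cyclic intersection, and $X(\F)$ is a forest. The stabilizers of its components form a layer $\F'$.
\end{theorem}

\pf The intersection of two distinct members is acyclic by Lemma~\ref{Acyclic}, and contains no BS-subgroup by (L2). So it is locally cyclic by (L3).

Suppose that $P_1,L_1,P_2,\ldots,P_k,L_k$ is an embedded cycle in $X(\F)$. Two nontrivial subgroups of a line meet nontrivially. Hence consecutive members, including $P_k$ and $P_1$, meet nontrivially. Put $U_j=V_{P_2}+\cdots+V_{P_j}$ for $2\leq j\leq k$. By (\ref{Distrib}), for $j\geq3$,
$$U_{j-1}\cap V_{P_j}=\sum_{2\leq i<j}V_{P_i\cap P_j}.$$
The last of the subgroups on the right is nontrivial. The trivial ones may be omitted, since $V_1$ lies in every $V_H$. By (\ref{Hzero}) this module has zero $H_0$. Lemma~\ref{Acyclic} and induction give $H_1(G;U_k)=0$. Applying the lemma once more, we get
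$$H_1(G;W)=0,\qquad\mbox{where }W=V_{P_1}\cap U_k=\sum_{j\geq2}V_{P_1\cap P_j}.$$

Again omit the trivial subgroups. Each of the remaining subgroups $P_1\cap P_j$ lies in a line, and both $L_1$ and $L_k\neq L_1$ occur. Write $W=U+U'$, where $U$ collects the terms belonging to $L_1$ and $U'$ collects the others. Distinct lines meet trivially, so $U\cap U'=V_1$. By (\ref{Hzero}), $H_0(G;U)=H_0(G;U')=0$. The sequence (\ref{Short}) now shows that $H_1(G;W)$ maps onto $H_0(G;V_1)=\Q$. This contradiction proves that $X(\F)$ is a forest.

Let $X$ be a component and $H$ its stabilizer. Then $H$ contains the stabilizers of all vertices of $X$. These are strongly acyclic, and the edge stabilizers are nontrivial. So $H$ is strongly acyclic by Lemma~\ref{Acyclic}.

We claim that a BS-subgroup $S$ lies in $H$ if and only if the member of $\F$ containing $S$ is a vertex of $X$. One implication is clear. Conversely, let $S\leq H$. Since $S$ is not free, some $x\in S-\{1\}$ fixes a vertex of $X$. If this vertex is a member $P$, then $x\in P$. If it is a line $L$, then either $x\in L$, or $\gp{L,x}$ is a BS-subgroup and lies in a member adjacent to $L$. In all cases the line containing $x$ is a vertex of $X$. The member containing $S$ is adjacent to this line, which proves the claim. It follows that $H$ determines $X$, so $H$ is self-normalizing. Thus $\F'$ satisfies (L1) and (L2).

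For (L3), let $S\leq H$ be acyclic and contain no BS-subgroup. We first note:
\begin{itemize}
\item[$(**)$] if $L$ is a line and $S\cap L\neq1$, then $S\cap N(L)\leq L$.
\end{itemize}
Indeed, any other element of $S\cap N(L)$ would generate a BS-subgroup together with $S\cap L$.

Next we show that the vertex stabilizers of $S$ in $X$ are locally cyclic. They are acyclic, being intersections of acyclic subgroups. For $S\cap P$ we can therefore apply (L3) to $\F$. Let $T=S\cap N(L)$. If $N(L)$ is solvable, or if $T\cap L\neq1$, then $T$ is locally cyclic. Otherwise $T\times L\leq G$ with $L\cong\Z$, by Lemma~\ref{Planes}. Then $T$ has cohomological dimension at most one, so it is free by the Stallings--Swan theorem \cite{Swan}. By Lemma~\ref{Acyclic}, part~3, it is cyclic.

Collapse every edge of $X$ that has nontrivial stabilizer in $S$. Along each collapsed subtree, the vertex stabilizers are nontrivial subgroups of a single line. The stabilizer of the subtree normalizes this line, and so lies in it by $(**)$. Thus $S$ acts on a tree with trivial edge stabilizers and locally cyclic vertex stabilizers. It is therefore a free product of locally cyclic groups. By Lemma~\ref{Acyclic}, part~3, there is at most one nontrivial factor. This proves (L3) and the theorem.

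\medskip
Define $\F_{n+1}=\F_n'$. For a plane $P$, let $P^{(n)}$ be the member of $\F_n$ containing it. Then $P=P^{(0)}\leq P^{(1)}\leq\cdots$; we write $P^{(\infty)}$ for the union.

\begin{coro}\label{Limit}
Representatives of the conjugacy classes of the subgroups $P^{(\infty)}$ form a malnormal family. A line that meets every $P^{(\infty)}$ trivially is malnormal.
\end{coro}

\pf Let $P,R$ be planes with $P^{(\infty)}\cap R^{(\infty)}\neq1$. Then $P^{(n)}\cap R^{(n)}\neq1$ for some $n$, so these two members lie in one component of $X(\F_n)$. Hence $P^{(n+1)}=R^{(n+1)}$ and $P^{(\infty)}=R^{(\infty)}$. If $R=gPg^{-1}$, this shows that $g$ normalizes $P^{(n+1)}$, so $g\in P^{(\infty)}$. Finally, a line $L$ contained in no plane has $N(L)=L$, and it meets its other conjugates trivially.

\section{$\Q$-faithful one-relator groups}\label{Faithful}

We keep the notation of the previous section. Let $H\in\F_{n+1}$, and let $X$ be the component of $X(\F_n)$ that it stabilizes. Collapse each edge $(L,P)$ of $X$ for which $L\neq N(L)\leq P$. By (L2) there is at most one such edge at each line $L$. So each collapsed subtree is a star centred at a member $P$, and its stabilizer is $P$. The action of $H$ on the resulting tree gives the {\em canonical splitting} $\G(H)$.

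Suppose that $L$ is a vertex with $N(L)\neq L$. If $n\geq1$, then $N(L)$ fixes a vertex of $X(\F_{n-1})$, so it lies in a member of $\F_n$, and the vertex $L$ is absorbed. If $n=0$, the vertex survives only when $N(L)$ is not a plane. Then $L$ is cyclic and central in the non-abelian group $N(L)$, and we call $N(L)$ {\em exceptional}. The vertex groups of $\G(H)$ are thus members of $\F_n$, lines, and, for $n=0$, exceptional groups.

The stabilizer of a remaining edge $(L,P)$ is $N(L)\cap P$. It is locally cyclic if $N(L)=L$. It is also locally cyclic if $N(L)$ lies in a member other than $P$, by Theorem~\ref{Tree}. Suppose that $N(L)$ is exceptional. If $P$ is a torus, then it centralizes $L$ and the stabilizer is $P$. If $P$ is non-abelian, then it contains no $\Z^2$ and the stabilizer is $L\cap P$. So every edge group is locally cyclic, except for the tori attached to exceptional vertices.

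\begin{lemma}\label{Thin}
Planes and exceptional groups are $\Q$-faithful. If all members of $\F_n$ are $\Q$-faithful, then $\G(H)$ is thin for every $H\in\F_{n+1}$.
\end{lemma}

\pf A plane embeds in $\Q^2$ or in some $W_m$, so it is $\Q$-faithful. Let $N=N(L)$ be exceptional and put $F=N/L$. By Lemma~\ref{Planes}, $F$ is a union of malnormal infinite cyclic subgroups $P/L$. Hence $F$ is an admissible R-group.

Let $N_1$ be the central product of $N$ and $L^\Q$ over $L$. Then $N_1/L^\Q=F$. If $x^m=y^m$ in $N_1$, then $x=yc$ with $c\in L^\Q$, and $c^m=1$ forces $c=1$. So $N_1$ is an R-group. Every element outside $L^\Q$ lies in some $PL^\Q$, and $(PL^\Q,L^\Q)$ is a root pair. Thus $N_1$ is admissible and $N$ is $\Q$-faithful.

The kernel of $N^\Q\to F^\Q$ is $L^\Q$. Indeed, the centralizer of $L^\Q$ in $N^\Q$ is an isolated subgroup containing $N$, so $L^\Q$ is central. The quotient $N^\Q/L^\Q$ is then a $\Q$-group. By the universal properties, the projection onto it factors through $F^\Q$.

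Let the $P_i$ represent the $N$-conjugacy classes of tori containing $L$. By Lemma~\ref{Completion}, part~2, the subgroups $(P_i/L)^\Q$ form a malnormal family in $F^\Q$. Their preimages in $N^\Q$ are the $P_i^\Q$. Hence, in the tree of $\widehat H$, two distinct edges with stabilizers of rank two at the vertex of $N^\Q$ have common stabilizer $L^\Q$. An axis either contains an edge whose stabilizer has rank one, or passes through an exceptional vertex along two edges of rank two. In both cases its pointwise stabilizer has rank at most one.

\begin{theorem}\label{Main}
For a one-relator group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is $\Q$-faithful.
\item $G$ has unique roots, and every member of every layer $\F_n$ is $\Q$-faithful.
\item $G$ has unique roots and, for $n=0,1,2,\ldots$ in turn, the canonical splitting of every $H\in\F_{n+1}$ satisfies:
\begin{itemize}
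\item[(i)] $H\to\widehat H$ is injective;
\item[(ii)] no nontrivial element of an edge group is conjugate to its inverse in $\widehat H$.
\end{itemize}
\end{enumerate}
\end{theorem}

\pf Clearly 1 implies 2. The members of $\F_0$ are $\Q$-faithful by Lemma~\ref{Thin}. If those of $\F_n$ are, then for $H\in\F_{n+1}$ the group $\widehat H$ is defined and $\G(H)$ is thin. By Theorem~\ref{Combination}, $H$ is $\Q$-faithful exactly when (i) and (ii) hold. So 2 and 3 are equivalent, by induction.

Assume 2. Each $P^{(\infty)}$ is the union of an ascending chain of $\Q$-faithful groups, hence is $\Q$-faithful. Corollary~\ref{Limit} and Theorem~\ref{Malnormal} give 1.

\medskip
Thus, apart from the failure of unique roots, every obstacle can be found in a subgroup built from planes and centralizers by finitely many rounds of splittings over abelian subgroups. This is so even if $G$ itself has no such splitting. When $G$ has no planes, the conditions are vacuous, and we recover the known result for CSA-groups.

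We end with a positive example. The groups below are not CSA, and for $n=2$ all finite quotients are cyclic \cite{Ba69}.

\begin{prop}
For $n\geq2$ the Baumslag--Gersten group
$$H=\pres{a,s}{(sas^{-1})a(sas^{-1})^{-1}=a^n}$$
is $\Q$-faithful.
\end{prop}

\pf The group $H$ is the HNN-extension of $B=B_{1,n}$ with relation $sas^{-1}=t$. Put $R=\Z[1/n]$ and $B'=B*_{\gp t}t^R$. By (\ref{Wn}) and normal forms, $B'$ embeds in $W_n^\Q$, and $a^R$ and $t^R$ are isolated in $B'$. Tietze transformations show that $H$ is also the HNN-extension of $B'$ with relations $sa^qs^{-1}=t^q$, $q\in R$. This splitting satisfies condition (i) of Theorem~\ref{Combination}.

By Britton's lemma, a conjugation in $\widehat H$ between nontrivial elements of $a^\Q\cup t^\Q$ is a sequence of steps of two kinds: exchanges $a^q\leftrightarrow t^q$, and conjugations in $(B')^\Q$ between elements of this set. A step of the second kind gives a conjugation in $W_n^\Q$. After taking powers, Lemma~\ref{Completion}, part~1, gives a conjugation in $W_n$. There $a^q$ is conjugate only to the elements $a^{n^jq}$, and distinct powers of $t$ are not conjugate. So the sign of the exponent never changes, and (ii) holds.

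\medskip
Two questions remain open. We do not know whether the conditions of Theorem~\ref{Main} can be checked algorithmically from the relator. Nor do we know whether a one-relator R-group that contains no $B_{1,n}$ with $|n|\geq2$ can fail to be $\Q$-faithful.

\begin{thebibliography}{99}
\bibitem{Ba60} G. Baumslag, Some aspects of groups with unique roots, {\em Acta Math.} 104 (1960), 217--303.
\bibitem{Ba69} G. Baumslag, A non-cyclic one-relator group all of whose finite quotients are cyclic, {\em J. Austral. Math. Soc.} 10 (1969), 497--498.
\bibitem{Musings} G. Baumslag, Musings on Magnus, arXiv:math/9305201 (1993).
\bibitem{Bro} S. D. Brodski\u{\i}, Equations over groups, and groups with one defining relation, {\em Sibirsk. Mat. Zh.} 25 (1984), no.~2, 84--103.
\bibitem{BH} R. G. Burns and V. W. D. Hale, A note on group rings of certain torsion-free groups, {\em Canad. Math. Bull.} 15 (1972), 441--445.
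\bibitem{DL} W. Dicks and P. A. Linnell, $L^2$-Betti numbers of one-relator groups, {\em Math. Ann.} 337 (2007), 855--874.
\bibitem{Dub} N. I. Dubrovin, Invertibility of the group ring of a right-ordered group over a division ring, {\em Mat. Zametki} 42 (1987), 508--518.
\bibitem{Gil} D. Gildenhuys, Classification of soluble groups of cohomological dimension two, {\em Math. Z.} 166 (1979), 21--25.
\bibitem{GKM} D. Gildenhuys, O. Kharlampovich and A. Myasnikov, CSA groups and separated free constructions, {\em Bull. Austral. Math. Soc.} 52 (1995), 63--84; arXiv:math/9605203.
\bibitem{Hig} G. Higman, Amalgams of $p$-groups, {\em J. Algebra} 1 (1964), 301--305.
\bibitem{How} J. Howie, On locally indicable groups, {\em Math. Z.} 180 (1982), 445--461.
\bibitem{JZ} A. Jaikin-Zapirain, Free $\Q$-groups are residually torsion-free nilpotent, arXiv:2212.00402.
\bibitem{KM} O. Kharlampovich and A. Miasnikov, Model theory and algorithms for one-relator groups, arXiv:2610.25305.
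\bibitem{Lyn} R. C. Lyndon, Cohomology theory of groups with a single defining relation, {\em Ann. of Math.} 52 (1950), 650--665.
\bibitem{MR} A. G. Myasnikov and V. N. Remeslennikov, Exponential groups II: extensions of centralizers and tensor completion of CSA-groups, {\em Internat. J. Algebra Comput.} 6 (1996), 687--711.
\bibitem{OAI} OpenAI, Baumslag--Solitar-free one-relator groups are hyperbolic, preprint, September 2026.
\bibitem{Serre} J.-P. Serre, {\em Trees}, Springer, 1980.
\bibitem{Swan} R. G. Swan, Groups of cohomological dimension one, {\em J. Algebra} 12 (1969), 585--610.
\end{thebibliography}

\end{document}
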